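\documentclass[]{article}
\usepackage[top=1in,left=1in,right=1in,bottom=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\loi}[2]{\left] #1 , #2 \right]}
\newcommand{\roi}[2]{\left[ #1 , #2 \right[}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bfseries A Direct Proof that Feller Processes with Killing\\ are It\^o Processes}
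\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Feller process on an open subset of $\bbr^d$ whose generator is defined on the test functions and whose symbol has no constant term. Schnurr proved that, up to its lifetime, such a process is a semimartingale whose characteristics are given by the L\'evy triplet of the symbol. We give a short proof which applies It\^o's formula to test functions only. Functions vanishing near the current position identify the jump compensator; locally linear and quadratic functions then identify the other two characteristics. We also obtain the probabilistic formula for the symbol from a single inequality, without assuming fine continuity.
\end{abstract}

\section{Introduction}

The purpose of this note is to give simpler proofs of the two main results of Schnurr \cite{schnurr}. The first (Theorem 3.9 there) says that a rich Feller process on an open set $U\subseteq\bbr^d$ is an It\^o process with killing, with the triplet of its symbol as differential characteristics. The second (Theorem 4.3 there) recovers the symbol from the behavior of the process at small times.

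The general theory of Markov semimartingales goes back to \cite{cjps}. Feller processes on $\bbr^d$ were treated under a growth condition by Schilling \cite{schilling98}; for expository accounts see \cite{bsw} (Theorem 2.44) and \cite{schillingnotes} (Chapter 12). The shortest earlier argument known to us is that of Cheridito, Filipovi\'c and Yor (\cite{cfy}, Lemma 3.1 and Proposition 3.2). It starts from a martingale problem on $C_c^2$ with locally bounded coefficients. For a Feller process, both their argument and that of \cite{schnurr} therefore require four steps:
\begin{enumerate}
\item[(i)] show that the triplet is locally bounded;
\item[(ii)] extend the martingale property from $C_c^\infty$ to $C_c^2$;
\item[(iii)] extend it again, locally, to $C_b^2$;
\item[(iv)] apply the characterization of the characteristics in \cite{js}, Theorem II.2.42, or a killed version of it.
\end{enumerate}
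The actual identification takes place inside the theorem quoted in (iv). Its proof uses complex exponentials, good versions of the characteristics and the uniqueness of the L\'evy--Khintchine representation. Later work continues to draw on these steps, see \cite{fourth} for (i) and (ii), and \cite{pcp} (Appendix E.1) for (iv).

None of the four steps occurs below. Steps (i)--(iii) are there because exponentials do not have compact support. But test functions already separate the three characteristics, provided that the jumps are identified first. We use only the definition of the characteristics, It\^o's formula, and the fact that a predictable local martingale of finite variation is constant.

The individual devices are known, and our contribution is to combine them so that (i)--(iv) disappear. Lemma \ref{lem:semimg} joins the argument of \cite{cfy} (Lemma 3.1) to the cut-off coordinates of \cite{schilling98} and \cite{schnurr}. Comparing two decompositions of $u(X)$ is also how \cite{js} (Theorem II.2.42) proceeds, with exponentials for $u$. Detecting jumps by functions which vanish near the current position is the classical approach to L\'evy systems, see Ikeda and Watanabe \cite{iw} and, for martingale problems, Bass and Levin \cite{bl} (Proposition 2.3).

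We keep the setting of \cite{schnurr}, recalled in Section 2. Thus there is no growth condition and the lifetime may be finite, while symbols with a constant term (for which see \cite{fourth}) are not considered. The predictability of the lifetime is proved rather than assumed. Section 3 deals with the characteristics, Section 4 with the symbol, and Section 5 contains two examples. Appendix A states the facts we use from stochastic calculus and matches our terminology with that of \cite{schnurr}. The two theorems of Schnurr appear as Theorems \ref{thm:ito} and \ref{thm:symbol}.

We follow the notation of \cite{js}. In particular $\cp$ is the predictable $\sigma$-algebra, $Y^\rho$ is the process $Y$ stopped at $\rho$, $Y_{0-}=Y_0$, and
\[
(H\bullet Y)_t=\int_0^t H_s\,dY_s,\qquad (W*\nu)_t=\int_0^t\int W(s,y)\,\nu(ds,dy).
\]
If $H$ and $Y$ are both vectors or both matrices, $H\bullet Y$ is summed over the components. A prime denotes transposition and $\norm{\cdot}$ the supremum norm.

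\section{Feller Processes and Their Generators}

Let $U\subseteq\bbr^d$ be open, with one-point compactification $U_\Delta=U\cup\{\Delta\}$. Functions on $U$ take the value $0$ at $\Delta$. Test functions, that is, elements of $C_c^\infty(U)$, are also extended by zero to $\bbr^d$.

Throughout, $X$ is a \emph{rich Feller process} on $U$. This means that $X$ is a time-homogeneous Markov process on $(\Omega,\cf,(\cf_t)_{t\geq0},\bbp^x)_{x\in U_\Delta}$ with cemetery $\Delta$ and $\bbp^x(X_0=x)=1$, that $T_tu(x)=\bbe^xu(X_t)$ is a strongly continuous semigroup on $C_0(U)$, and that its generator $(A,D(A))$ satisfies $C_c^\infty(U)\subseteq D(A)$. The paths are c\`adl\`ag in $U_\Delta$ and the filtration satisfies the usual hypotheses. The lifetime is
\[
\zeta:=\inf\{t\geq 0: X_t=\Delta\text{ or }X_{t-}=\Delta\},
\]
so for $t<\zeta$ the path on $[0,t]$ lies in a compact subset of $U$.

From now on the starting point $x\in U$ is fixed, and all probabilistic statements refer to $\bbp^x$. We use two standard properties of Feller processes (\cite{ry}, Propositions III.2.9 and VII.1.6):
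\begin{enumerate}
\item[(P1)] Almost surely $X=\Delta$ on $\roi{\zeta}{\infty}$.
\item[(P2)] For every test function $u$, the process $u(X_t)-u(x)-\int_0^tAu(X_s)\,ds$ is a martingale.
\end{enumerate}
Optional stopping turns (P2) into Dynkin's formula: for bounded stopping times $\tau$,
\begin{equation}\label{dynkin}
\bbe^xu(X_\tau)-u(x)=\bbe^x\int_0^\tau Au(X_s)\,ds.
\end{equation}

By Courr\`ege's theorem \cite{courrege}, the generator acts on test functions as $Au(z)=-\int e^{iz'\xi}q(z,\xi)\hat u(\xi)\,d\xi$, where $\hat u(\xi)=(2\pi)^{-d}\int e^{-iy'\xi}u(y)\,dy$ and the \emph{symbol} $q(z,\cdot)$ has L\'evy--Khintchine form. As in \cite{schnurr}, its constant term is assumed to vanish:
\begin{equation}\label{lk}
q(z,\xi)=-i\ell(z)'\xi+\frac12\xi'Q(z)\xi-\int\Big(e^{iy'\xi}-1-ih(y)'\xi\Big)\,N(z,dy).
\end{equation}
Here $h(y)=\kappa(y)y$ for a fixed bounded Borel function $\kappa$ which has compact support and equals one near the origin. The functions $\ell$ and $Q$ are Borel, and $Q(z)$ is symmetric and positive semidefinite. The Borel kernel $N$ satisfies $\int(\abs{y}^2\wedge1)\,N(z,dy)<\infty$, and $N(z,\cdot)$ is carried by $\{y\neq0: z+y\in U\}$.

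Since $\hat u$ decreases rapidly, Fubini's theorem and Fourier inversion give, for each $z\in U$, the equivalent integro-differential form
\begin{equation}\label{gen}
\begin{split}
Au(z)&=\ell(z)'\nabla u(z)+\frac12\tr\big(Q(z)\nabla^2u(z)\big)+\int r_u(z,y)\,N(z,dy),\\
r_u(z,y)&:=u(z+y)-u(z)-h(y)'\nabla u(z).
\end{split}
\end{equation}
By Taylor's formula, $\abs{r_u(z,y)}\leq c_u(\abs{y}^2\wedge1)$ for some constant $c_u$.

Choose compact sets $K_n\uparrow U$ such that $x\in K_1$ and $K_n$ lies in the interior of $K_{n+1}$. Choose test functions $0\leq\varphi_n\leq1$ which equal one in a neighborhood of $K_n$ and vanish outside $K_{n+1}$. Then $\varphi_n\uparrow1_U$. For $z\in K_n$, formula \eqref{gen} and dominated convergence yield
\begin{equation}\label{tail}
-A\varphi_k(z)=\int\big(1-\varphi_k(z+y)\big)\,N(z,dy)\ \downarrow\ 0\qquad(n\leq k\to\infty).
\end{equation}

\section{The Characteristics of a Feller Process}

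\begin{Def}\label{def:killed}
An increasing sequence of stopping times $(\rho_n)$ \emph{announces} $\zeta$ if almost surely $\rho_n<\zeta$ and $\rho_n\to\zeta$. We call $X$ a \emph{semimartingale with killing} if, for some such sequence, every $X^{\rho_n}$ is a semimartingale in $\bbr^d$. A triplet $(B,C,\nu)$ defined on $\roi{0}{\zeta}$ gives the \emph{characteristics} of $X$ if, stopped at $\rho_n$, it gives those of $X^{\rho_n}$ for every $n$.
\end{Def}

We work with the stopping times
\[
\rho_n:=n\wedge\inf\{t\geq0:X_t\notin K_n\}.
\]
Note that $X_s\in K_n$ for $s<\rho_n$, and hence $X_{s-}\in K_n$ for $s\leq\rho_n$.

\begin{Lem}\label{lem:semimg}
The sequence $(\rho_n)$ announces $\zeta$, and every $X^{\rho_n}$ is a semimartingale.
\end{Lem}

\textbf{Proof:} By \eqref{dynkin} and \eqref{tail},
\[
\bbp^x(X_{\rho_n}\in U)=\lim_{k\to\infty}\bbe^x\varphi_k(X_{\rho_n})
=1+\lim_{k\to\infty}\bbe^x\int_0^{\rho_n}A\varphi_k(X_s)\,ds=1,
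\]
the integrand being dominated by $\norm{A\varphi_n}$ for $k\geq n$. Thus $\rho_n<\zeta$ by (P1). If $t<\zeta$, the path on $[0,t]$ lies in $K_n$ for all large $n$. Hence $\rho_n\to\zeta$.

Let $u(z):=z^{(j)}\varphi_n(z)$. By (P2), $u(X^{\rho_n})$ is a semimartingale. The $j$-th component of $X^{\rho_n}$ differs from it by the single jump $\big(X^{(j)}_{\rho_n}-u(X_{\rho_n})\big)1_{\roi{\rho_n}{\infty}}$, which is an adapted c\`adl\`ag process of finite variation. \hfill$\square$

\begin{Thm}[Schnurr]\label{thm:ito}
Let $X$ be a rich Feller process on $U$ with symbol \eqref{lk}. Then $X$ is an It\^o process with killing. That is, under every $\bbp^x$ $(x\in U)$ it is a semimartingale with killing whose characteristics with respect to $h$ are, on $\roi{0}{\zeta}$,
\begin{equation}\label{chars}
B_t=\int_0^t\ell(X_s)\,ds,\qquad C_t=\int_0^tQ(X_s)\,ds,\qquad\nu(ds,dy)=N(X_s,dy)\,ds.
\end{equation}
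\end{Thm}

\textbf{Proof:} Fix $n$, put $\rho:=\rho_n$, and let $(B,C,\nu)$ denote the characteristics of the $U$-valued semimartingale $Y:=X^\rho$. They charge only $\loi{0}{\rho}$. We have to verify \eqref{chars} on this interval. There $X_s$ and $Y_{s-}$ are interchangeable under $ds$, as they differ for only countably many $s$.

Let $u$ be a test function. It\^o's formula \eqref{itoformula} and (P2) each express $u(Y)-u(x)$ as a local martingale plus a predictable process of finite variation. Such a decomposition is unique, so almost surely, for all $t$,
\begin{equation}\label{key}
\Big(\nabla u(Y_-)\bullet B+\frac12\nabla^2u(Y_-)\bullet C+r_u(Y_-,y)*\nu\Big)_t=\int_0^{t\wedge\rho}Au(Y_{s-})\,ds.
\end{equation}
We read off the three characteristics from this identity.

\emph{The jumps.} Let $\widetilde\nu(ds,dy):=1_{\loi{0}{\rho}}(s)N(Y_{s-},dy)\,ds$. We record each jump by its landing point, defining a measure on $\cp\otimes\cb(\bbr^d)$ by
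\[
m(E):=\bbe^x\int_0^\infty\!\!\int1_E(\cdot,s,Y_{s-}+y)\,\nu(ds,dy).
\]
Define $\widetilde m$ from $\widetilde\nu$ in the same way. Both measures are carried by
\[
S:=\{(\omega,s,z):z\in U,\ z\neq Y_{s-}(\omega)\}.
\]
For $\widetilde m$ this is the support property of $N$. For $m$ it holds because, under the expectation, $\nu$ may be replaced by the jump measure of $Y$.

Let $G\subseteq U$ be an open ball, $\Gamma$ a predictable subset of $\{Y_-\notin G\}$, and $0\leq u\in C_c^\infty(G)$. On $\Gamma$, the function $u$ and its derivatives vanish at $Y_-$. If we integrate $1_\Gamma$ against both sides of \eqref{key}, only the jump terms survive, and $r_u(Y_-,y)=u(Y_-+y)$ in both. Taking expectations gives
\[
\int u(z)\,m(\Gamma\times dz)=\bbe^x\int_0^\rho1_\Gamma(s)Au(Y_{s-})\,ds=\int u(z)\,\widetilde m(\Gamma\times dz).
\]
The middle term is at most $n\norm{Au}$. Hence $m(\Gamma\times\cdot)$ and $\widetilde m(\Gamma\times\cdot)$ are the same Radon measure on $G$. Thus the restrictions of $m$ and $\widetilde m$ to $\{Y_-\notin G\}\times G$ agree on rectangles and are finite on an exhausting sequence of rectangles, so they are equal. As $G$ runs through the balls in $U$ with rational center and radius, these sets cover $S$. Therefore $m=\widetilde m$.

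Integrating $W(\omega,s,z-Y_{s-}(\omega))$ against this measure gives $\bbe^x(W*\nu)_\infty=\bbe^x(W*\widetilde\nu)_\infty$ for every $\cp\otimes\cb(\bbr^d)$-measurable $W\geq0$. Since $\widetilde\nu$ is predictable, it is the compensator of the jump measure, that is, $\nu=\widetilde\nu$.

\emph{The drift.} For every test function $u$, the jump terms on the two sides of \eqref{key} are now the same absolutely convergent integral. Subtracting it leaves
\begin{equation}\label{local}
\Big(\nabla u(Y_-)\bullet B+\frac12\nabla^2u(Y_-)\bullet C\Big)_t=\int_0^{t\wedge\rho}\Big(\ell'\nabla u+\frac12\tr(Q\nabla^2u)\Big)(Y_{s-})\,ds,
\end{equation}
where the right-hand side still converges absolutely. Take $u(z)=z^{(j)}\varphi_n(z)$. On $\loi{0}{\rho}$ we have $Y_-\in K_n$, and $u(z)=z^{(j)}$ near $K_n$. So \eqref{local} reads $B^{(j)}_t=\int_0^{t\wedge\rho}\ell^{(j)}(Y_{s-})\,ds$.

\emph{The diffusion.} The first order terms in \eqref{local} now cancel as well. For $u(z)=z^{(j)}z^{(k)}\varphi_n(z)$, what remains is $C^{jk}_t=\int_0^{t\wedge\rho}Q^{jk}(Y_{s-})\,ds$, because $C$ and $Q$ are symmetric. \hfill$\square$

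\medskip
\emph{Remark:} No local bound on the triplet was used. The integrability of $\ell(X_s)$ and $Q(X_s)$ over $[0,\rho_n]$ comes from \eqref{local}, and that of $\int(\abs{y}^2\wedge1)\,N(X_s,dy)$ from $\nu=\widetilde\nu$.

\section{The Probabilistic Formula for the Symbol}

The idea of computing the symbol as a derivative of characteristic functions at time zero is due to Jacob \cite{jacob} and was developed by Schilling \cite{schilling98pos}. In \cite{schnurr} the process is stopped on leaving a compact neighborhood of $x$, and $q(\cdot,\xi)$ is assumed to be finely continuous. Such an exit time is strictly positive because the paths are right continuous. Hence the following statement contains Theorem 4.3 of \cite{schnurr}.

\begin{Thm}\label{thm:symbol}
Let $X$ be a rich Feller process on $U$ with symbol \eqref{lk}. Let $x\in U$ and $\xi\in\bbr^d$, and put $f(z):=e^{i(z-x)'\xi}$ for $z\in U$ and $f(\Delta):=0$. For every stopping time $\sigma$ with $\bbp^x(\sigma>0)=1$,
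\[
-\lim_{t\downarrow0}\frac{\bbe^xf(X_{t\wedge\sigma})-1}{t}=q(x,\xi).
\]
\end{Thm}

\emph{Remarks:} (a) The choice $\sigma=\infty$ is allowed, so stopping is optional.

(b) On $\bbr^d$ it is already known that no continuity hypothesis is needed, since $q(\cdot,0)=0$ forces $q(\cdot,\xi)$ to be continuous (\cite{bsw}, Theorem 2.30). Small-time limits without stopping are studied on $\bbr^d$ in \cite{ks}. The proof below uses neither of these works, nor Section 3.

\medskip
\textbf{Proof:} For bounded Borel $g$ write $\delta_tg:=\big(\bbe^xg(X_{t\wedge\sigma})-g(x)\big)/t$. If $u$ is a real or complex test function, then $Au$ is bounded and continuous. As $\sigma>0$ and $X$ is right continuous, \eqref{dynkin} and bounded convergence give $\delta_tu\to Au(x)$ for $t\downarrow0$.

Let $\varphi:=\varphi_k$. We have $\abs{f-\varphi f}\leq1-\varphi$ on $U_\Delta$, and both sides vanish near $x$. Therefore
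\[
\abs{\delta_tf-\delta_t(\varphi f)}\leq\frac{1-\bbe^x\varphi(X_{t\wedge\sigma})}{t}=-\delta_t\varphi.
\]
Likewise, by \eqref{lk}, \eqref{gen} and \eqref{tail},
\[
\abs{A(\varphi f)(x)+q(x,\xi)}=\abs{\int\big(1-\varphi(x+y)\big)e^{iy'\xi}\,N(x,dy)}\leq-A\varphi(x).
\]
Since $\varphi$ and $\varphi f$ are test functions, it follows that
\[
\limsup_{t\downarrow0}\abs{\delta_tf+q(x,\xi)}\leq-2A\varphi_k(x).
\]
By \eqref{tail}, the right-hand side tends to zero as $k\to\infty$. \hfill$\square$

\section{Two Examples}

\begin{Ex}
\emph{Brownian motion killed on leaving} $U=\left]0,1\right[$ is a rich Feller process with symbol $\xi^2/2$ and finite lifetime. Its characteristics on $\roi{0}{\zeta}$ are $B=0$, $C_t=t$ and $\nu=0$. Theorem \ref{thm:symbol} with $\xi=0$ and $\sigma=\infty$ gives $\bbp^x(\zeta\leq t)=o(t)$ as $t\downarrow0$. The same holds for every process considered in Section 2.
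\end{Ex}

\begin{Ex}
Section 3 also covers \emph{solutions of martingale problems}. Take any triplet $(\ell,Q,N)$ with the properties listed after \eqref{lk}, define $A$ by \eqref{gen}, and suppose that $Au$ is bounded for each test function $u$. Let $X$ be an adapted c\`adl\`ag process in $U_\Delta$ which starts at $x$ and satisfies (P1) and (P2). The proofs of Lemma \ref{lem:semimg} and Theorem \ref{thm:ito} use nothing else. Thus $X$ is a semimartingale with killing with characteristics \eqref{chars}, whether or not it is Markovian.
\end{Ex}

\appendix

\section{Appendix: Semimartingales with and without Killing}

We first state the classical facts used in Section 3. Let $Y$ be a semimartingale in $\bbr^d$ with jump measure $\mu$. Its characteristics $(B,C,\nu)$ with respect to $h$ are defined as follows (\cite{js}, Definition II.2.6 and Theorem II.1.8).
\begin{itemize}
\item $B$ is the predictable process of finite variation with $B_0=0$ for which
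\[
M:=Y-Y_0-B-(y-h(y))*\mu
\]
is a local martingale.
\item $C^{jk}=\langle Y^{(j),c},Y^{(k),c}\rangle$, where $Y^c$ is the continuous martingale part of $Y$.
\item $\nu$ is the almost surely unique predictable random measure with $\bbe(W*\nu)_\infty=\bbe(W*\mu)_\infty$ for all $\cp\otimes\cb(\bbr^d)$-measurable $W\geq0$.
\end{itemize}
Stopping $Y$ stops its characteristics. A predictable local martingale of finite variation which starts at zero vanishes (\cite{js}, Corollary I.3.16). This is the uniqueness used for \eqref{key}.

If $W$ is $\cp\otimes\cb(\bbr^d)$-measurable and $\abs{W}\leq c(\abs{y}^2\wedge1)$, then $W*\nu$ converges absolutely and is predictable, and $W*\mu-W*\nu$ is a local martingale (\cite{js}, II.1.8 and II.2.13). This applies to $W=r_u(Y_-,y)$ for $u\in C_c^\infty(\bbr^d)$. For such $u$, It\^o's formula (\cite{js}, Theorem I.4.57) states that
\[
u(Y)-u(Y_0)=\nabla u(Y_-)\bullet Y+\frac12\nabla^2u(Y_-)\bullet C+\big(u(Y_-+y)-u(Y_-)-y'\nabla u(Y_-)\big)*\mu.
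\]
Inserting $Y=Y_0+M+B+(y-h(y))*\mu$ as the integrator in the first term, we obtain
\begin{equation}\label{itoformula}
u(Y)-u(Y_0)=\nabla u(Y_-)\bullet B+\frac12\nabla^2u(Y_-)\bullet C+r_u(Y_-,y)*\nu+L,
\end{equation}
with the local martingale $L=\nabla u(Y_-)\bullet M+r_u(Y_-,y)*\mu-r_u(Y_-,y)*\nu$.

\medskip
\emph{Remarks:} (a) Definition \ref{def:killed} does not depend on the announcing sequence. Given a stopping time $\tau<\zeta$, let $\sigma_n:=\rho_n$ on $\{\rho_n<\tau\}$ and $\sigma_n:=\infty$ elsewhere. These stopping times increase to infinity, and $(X^\tau)^{\sigma_n}=(X^{\rho_n})^\tau$. By localization, $X^\tau$ is a semimartingale whose characteristics are $(B,C,\nu)$ stopped at $\tau$.

(b) In \cite{schnurr} a semimartingale with killing is defined by a decomposition $X=X_0+V+M$ on $\roi{0}{\zeta}$. There $V$ is adapted, c\`adl\`ag and of finite variation on compact subintervals, and $M$ becomes a local martingale when stopped along an announcing sequence. Theorem \ref{thm:ito} provides this decomposition explicitly. With $\mu^X$ the jump measure of $X$ on $\roi{0}{\zeta}$, take
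\[
V:=B+(y-h(y))*\mu^X,\qquad M:=X-X_0-V.
\]
Each $M^{\rho_n}$ is a local martingale, and so $B$ is also the first characteristic in the sense of \cite{schnurr}. The second and third characteristics of that paper are determined by their restrictions to the intervals $[0,\rho_n]$, where they are the classical ones. Finally, \cite{schnurr} writes $dF_s$ for $ds$ in \eqref{chars}, with $F_s=s$ for $s<\zeta$ and $F_s=\Delta$ afterwards. This only records the convention that all processes take the cemetery value from time $\zeta$ on.

\end{document}
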